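\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{conj}[thr]{Conjecture}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{claim}[thr]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}

\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\R{\mathcal{R}}
\def\F{\mathbb{F}}
\def\Mat{\mathrm{Mat}}

\begin{document}

\title[The length of algebras of bounded degree]{A logarithmic bound for the length \\ of algebras of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a $d$-dimensional algebra in which every element has degree at most $m$. We prove that the words of length at most
$$12\,m^4\log_2m\,\log_2d$$
in any generating set span $\A$ if the ground field is infinite, and that length $m^{O(\log m)}\log d$ is enough if it is finite. The general bound of Pappacena (1997) has order $\sqrt{md}$. We also construct algebras of dimension at most $n^2$ and degree at most $n$ whose length is at least $(1/4-o(1))\,n\log_2n$. So the recent linear bound for $n\times n$ matrices does not extend to other algebras with the same parameters.
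\end{abstract}

\maketitle

Throughout, $\A$ is a finite-dimensional associative algebra with identity over a field $\F$. For $S\subset\A$, we write $\F S^{\leqslant k}$ for the subspace spanned by the products of at most $k$ elements of $S$, the empty product included. A product of subspaces always means the span of the corresponding products of elements.

\begin{defn}
The \textit{length} $\ell(S)$ is the first $k$ at which the chain of spaces $\F S^{\leqslant k}$ reaches the subalgebra generated by $S$, and $\ell(\A)$ is the largest length of a generating set of $\A$. The \textit{degree} of $\A$ is the largest degree of the minimal polynomial of an element of $\A$.
\end{defn}

We ask how long an algebra of given dimension and degree can be. The basic result on this question was obtained by C.~Pappacena in 1997.

\begin{thr}\label{thrPapp}{\upshape(See~\cite{Papp}.)}
If $\A$ has dimension $d$ and degree $m\geqslant2$, then
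$$\ell(\A)<m\sqrt{\frac{2d}{m-1}+\frac14}+\frac m2-2.$$
\end{thr}

Most of the later work concerns $\Mat_n(\F)$, for which $m=n$ and $d=n^2$, and whose length is $2n-2$ according to a conjecture of A.~Paz~\cite{Paz}. Theorem~\ref{thrPapp} gives $O(n^{3/2})$ in this case. Ya.~Shitov~\cite{Shi} reduced the bound to $O(n\log n)$, F.~Sprung~\cite{Spr} refined it, and I.~Vorotnikov, N.~Glebskii, A.~Shipova and I.~Afanasev~\cite{VGSA} have now reached $3n/\sqrt2-2$. For arbitrary algebras, a bound logarithmic in $d$ is known in the commutative case~\cite{Mar} and in the case $m=2$, see the proof of Claim~8 in~\cite{Shi}. Another estimate in terms of $d$ and $m$ is given in~\cite{Khr}, but we know of no earlier general bound that grows more slowly than $\sqrt d$. Our main result replaces the square root by a logarithm for all degrees and all fields.

\begin{thr}\label{thrmain}
Let $\A$ have dimension $d$ and degree $m\geqslant2$. If $\F$ is infinite, then
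$$\ell(\A)\leqslant12\,m^4\log_2m\,\log_2d.$$
If $\F$ is finite, then $\ell(\A)\leqslant m^{C\log_2m}\log_2d$ with an absolute constant $C$.
\end{thr}

In the other direction, the bound cannot be better than $m\log d$ in general. In particular, the order $n\log n$ of Shitov's theorem is attained by algebras that are no larger than $\Mat_n(\F)$ in either dimension or degree.

\begin{thr}\label{thrlow}
Let $\Lambda(m,d)$ be the largest length of an $\F$-algebra of degree at most $m$ and dimension at most $d$. For every field $\F$ and all $m\geqslant2$, $d\geqslant8m$,
\begin{itemize}
\item[(a)] $\Lambda(m,d)\geqslant\frac1{12}\,m\min\{m,\log_2(d/m)\}$,
\item[(b)] $\Lambda(m,d)\geqslant\frac1{8p}\,m\log_2(d/m)$ if $\F$ has characteristic $p$ with $0<p<m$,
\item[(c)] $\Lambda(n,n^2)\geqslant(1/4-o(1))\,n\log_2n$ as $n\to\infty$.
\end{itemize}
\end{thr}

Over an infinite field, we obtain the order of growth of $\Lambda$ for every fixed degree.

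\begin{cor}\label{cororder}
Let $\F$ be infinite, and let $m\geqslant2$ be fixed. If\, $0<\operatorname{char}\F\leqslant m$, then $\Lambda(m,d)=\Theta(\log d)$. Otherwise, $\Lambda(m,d)$ is a bounded function of $d$.
\end{cor}

These results fall short of Paz's conjecture, which we were unable to settle. Theorem~\ref{thrmain} improves on Theorem~\ref{thrPapp} only when $d$ is large compared with $m$, and it gives nothing new for $\Mat_n(\F)$. The correct dependence on $m$ also remains open; we return to it at the end of the paper.

\section{Warm-up}

We begin by turning our problem into one about nil algebras. This settles the bounded case of Corollary~\ref{cororder} and shows what is missing in the other case.

Let $S$ generate $\A$, and put $L_k=\F S^{\leqslant k}$ and $L_{-1}=0$. The \textit{associated graded algebra} is $R=\bigoplus_kR_k$ with $R_k=L_k/L_{k-1}$. It has the same dimension as $\A$, and $R_k=(R_1)^k$. Therefore, $\ell(S)$ is the largest $k$ with $(R_1)^k\neq0$. We write $R_+$ for the sum of the components of positive degree.

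\begin{lem}\label{lemnil}
If $\F$ is infinite and $\A$ has degree at most $m$, then $a^m=0$ for all $a\in R_+$.
\end{lem}

\begin{proof}
The subalgebra $\R=\bigoplus_kz^kL_k$ of $\A[z]$ contains $z$, and $\R/z\R=R$. We lift $a$ to an element $\alpha\in\R$ with zero constant term, so that $\alpha=z\beta$ with $\beta\in\A[z]$. The powers $1,\beta,\ldots,\beta^m$ become linearly dependent at every value $z\in\F$. Since $\F$ is infinite, they are dependent over $\F(z)$, and the minimal polynomial of $\beta$ over $\F(z)$ has degree at most $m$. It divides the characteristic polynomial of multiplication by $\beta$, so its coefficients lie in $\F[z]$ by Gauss's lemma. Hence
$$\alpha^m=\sum_{i=1}^m z^ic_i(z)\,\alpha^{m-i}$$
with $c_i\in\F[z]$, and the right-hand side belongs to $z\R$.
\end{proof}

We will use the following bounds for nil algebras. The last of them is due to M.~Domokos and rests on the work of H.~Derksen and V.~Makam~\cite{DM} on matrix invariants. In characteristic zero, it follows from the first one.

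\begin{thr}\label{thrnil}
Let $\F$ be infinite, and let $\mathcal{N}$ be an associative $\F$-algebra without identity in which $a^m=0$ for all $a$. Then all products of $k$ elements of $\mathcal{N}$ vanish if
\begin{itemize}
\item[(a)] $\operatorname{char}\F=0$ and $k\geqslant m^2$, see~\cite{Raz}, or
\item[(b)] $\operatorname{char}\F>m$ and $k\geqslant2^m-1$, see~\cite{Hig}, or
\item[(c)] $\mathcal{N}$ is generated by $g$ elements and $k\geqslant(g+2)m^4$, see~\cite{Dom}.
\end{itemize}
\end{thr}

Lemma~\ref{lemnil} and parts (a) and (b) show at once that the length is bounded in terms of $m$ alone if $\F$ is infinite and its characteristic is zero or exceeds $m$. No such bound exists in characteristic $p\leqslant m$. Indeed, the commutative algebra
\begin{equation}\label{eqB}
\B_r=\F[x_1,\ldots,x_r]/(x_1^2,\ldots,x_r^2)
\end{equation}
has dimension $2^r$ and length at least $r$, and its degree is at most $p$ because $a^p=0$ whenever $a$ has zero constant term. So Corollary~\ref{cororder} follows from Theorem~\ref{thrmain}.

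Part (c) holds in every characteristic, but $R_+$ may need as many as $d-1$ generators, and then it says nothing. We get around this by giving up generation. All we need is a small subspace $U\subset R_1$ with $U^{\ell(S)}\neq0$, and we are going to show that one exists in every algebra.

\section{The proof of Theorem~\ref{thrmain}}

In Claims~\ref{clmerge}--\ref{cldescent}, we let $R$ be any algebra of dimension $d\geqslant2$, we fix a subspace $E\subset R$, and we put $t=\lfloor\log_2d\rfloor$. The span of a tuple of vectors is denoted by angle brackets.

Suppose that each half of a non-zero product is written with $g$ letters, so that the whole product uses at most $2g$. The first claim says that the two alphabets can be made almost equal. Its proof combines the set pairs of B.~Bollob\'as~\cite{Bol} with the rank argument of N.~Nisan~\cite{Nis}. The repeated halving in the second claim follows the pattern used by M.~Forbes and A.~Shpilka~\cite{FS} for identity testing.

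\begin{claim}\label{clmerge}
Let $\F$ be infinite, and let $a,b\in R$. Assume that $aU^iV^jb\neq0$ for subspaces $U,V\subset E$ of dimension at most $g$. Then $aW^{i+j}b\neq0$ for some subspace $W\subset E$ of dimension at most $g+t$.
\end{claim}

\begin{proof}
Let $s\in\{0,\ldots,g\}$ be the smallest integer for which there are tuples $c=(c_1,\ldots,c_{g-s})$ and $x=(x_1,\ldots,x_{2s})$ of vectors in $E$ satisfying
\begin{equation}\label{eqshare}
a\,\langle c,x_1,\ldots,x_s\rangle^i\,\langle c,x_{s+1},\ldots,x_{2s}\rangle^j\,b\neq0.
\end{equation}
The vectors are not required to be independent, so $s=g$ is admissible by assumption. The space $W=\langle c,x\rangle$ has dimension at most $g+s$, and it suffices to prove that $s\leqslant t$.

We keep $c$ fixed. Then~\eqref{eqshare} is a non-empty Zariski open condition on $x$, and so is every condition obtained from it by permuting $x_1,\ldots,x_{2s}$. Since $\F$ is infinite, some $x$ satisfies all of them. For an $s$-element subset $I\subset\{1,\ldots,2s\}$, let $\bar I$ be its complement, and let $U_I$ be spanned by $c$ and the vectors $x_h$ with $h\in I$. By the choice of $x$, there are
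$$u_I\in a\,(U_I)^i,\qquad v_I\in(U_{\bar I})^j\,b\qquad\text{with}\qquad u_Iv_I\neq0.$$
If $I\neq J$, then $I$ meets $\bar J$. So the tuples defining $U_I$ and $U_{\bar J}$ have $g-s+1$ entries in common, and $u_Iv_J=0$ by the minimality of $s$. Multiplying a linear relation between the $u_I$ on the right by $v_J$, we see that its coefficient at $u_J$ is zero. Therefore, the $u_I$ are linearly independent, and $2^s\leqslant\binom{2s}{s}\leqslant d$.
\end{proof}

\begin{claim}\label{clhalve}
Let $\F$ be infinite, let $a,b\in R$, and let $q\geqslant0$ be an integer. If $k\leqslant2^qt$ and $aE^kb\neq0$, then $aW^kb\neq0$ for some subspace $W\subset E$ of dimension at most $(q+1)t$.
\end{claim}

\begin{proof}
We use induction on $q$, for all $a,b,k$ simultaneously. If $q=0$, we take $W$ to be the span of the $k\leqslant t$ letters of a non-zero product. Otherwise, we write $k=i+j$ with $i,j\leqslant2^{q-1}t$, and we pick $v\in E^j$ with $aE^ivb\neq0$. The inductive hypothesis for the pair $(a,vb)$ gives a subspace $U$ of dimension at most $qt$ and an element $u\in U^i$ with $auvb\neq0$. In particular, $auE^jb\neq0$, and the hypothesis for the pair $(au,b)$ gives a subspace $V$ of dimension at most $qt$ with $auV^jb\neq0$. Now we apply Claim~\ref{clmerge}.
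\end{proof}

Over a finite field, we lose one more factor of $q+1$.

\begin{claim}\label{cldescent}
Let $\F$ be arbitrary. If $k\leqslant2^qt$ and $E^k\neq0$, then $W^k\neq0$ for some subspace $W\subset E$ of dimension at most $(q+1)^2t$.
\end{claim}

\begin{proof}
Let $e_1,e_2,\ldots$ be a basis of $E$, let $g=(q+1)t$, and consider the vectors $u_i=\sum_jy_{ij}e_j$ with indeterminate coefficients, where $i=1,\ldots,g$. We apply Claim~\ref{clhalve} over the field of rational functions $\F(z)$ and conclude that some product of $k$ of these vectors, with repetitions allowed, is non-zero. One of its coordinates is a non-zero polynomial $P\in\F[y_{ij}]$, homogeneous of degree $k$.

We fix a monomial occurring in $P$ and call a variable \textit{heavy} if its exponent in this monomial is at least $2^q$. There are at most $t$ heavy variables. We let them range over $\F[z]$, and we let the other variables range over the polynomials of degree less than $q$, of which there are at least $2^q$. Every variable now has more admissible values than its exponent. By the Combinatorial Nullstellensatz~\cite[Theorem~1.2]{Alon}, some admissible substitution gives $P\neq0$.

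After this substitution, each $u_i$ is a polynomial in $z$ with coefficients in $E$. Let $W$ be spanned by all these coefficients; then $W^k\neq0$. There are $gq$ coefficients at the powers $z^h$ with $h<q$, and all the others are spanned by those $e_j$ for which some $y_{ij}$ is heavy. So $\dim W\leqslant gq+t\leqslant(q+1)^2t$.
\end{proof}

Lemma~\ref{lemnil} is not available over finite fields, and we use the quantitative form of Shirshov's theorem due to A.~Belov and M.~Kharitonov~\cite{BK} instead. It gives an absolute constant $c$ with the following property. For $n\geqslant2$, every word of length greater than $g\,n^{c\log_2n}$ in an ordered alphabet of $g$ letters contains either the $n$th power of a non-empty word, or a factor $w_1\ldots w_n$ that becomes lexicographically smaller under every non-trivial permutation of the $w_i$. The next claim is a standard consequence of statements of this kind.

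\begin{claim}\label{clshir}
If $\A$ has degree $m\geqslant2$, then every finite set $T\subset\A$ satisfies $\ell(T)\leqslant K|T|$, where $K=m^{O(\log m)}$ depends on $m$ only.
\end{claim}

\begin{proof}
For all $x,y\in\A$, we have
$$\sum_\sigma\operatorname{sgn}(\sigma)\,x^{\sigma(0)}y\,x^{\sigma(1)}y\ldots y\,x^{\sigma(m)}=0,$$
where $\sigma$ runs over the permutations of $\{0,\ldots,m\}$. This is because the sum is the value of an alternating multilinear function at the dependent elements $1,x,\ldots,x^m$. The full linearization of this identity is a non-zero multilinear identity of degree $n=m(m+3)/2$. After renaming the variables, it expresses $w_1\ldots w_n$ as a linear combination of the permuted products. Since $n\geqslant m$, an $n$th power is a linear combination of lower powers. We order the words in $T$ first by length and then lexicographically, and we see that every word longer than $|T|\,n^{c\log_2n}$ is a linear combination of smaller words.
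\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrmain}]
Let $S$ be a generating set of length $\ell$, let $R$ be the associated graded algebra, and let $E=R_1$, so that $E^\ell\neq0$. Let $q\geqslant0$ be the smallest integer with $\ell\leqslant2^qt$. If $q\geqslant1$, then
\begin{equation}\label{eqq}
2^{q-1}t<\ell.
\end{equation}

\textit{Case 1.} Let $\F$ be infinite. Claim~\ref{clhalve} with $a=b=1$ gives a subspace $W\subset R_1$ of dimension $g\leqslant(q+1)t$ with $W^\ell\neq0$. By Lemma~\ref{lemnil}, Theorem~\ref{thrnil}(c) applies to the subalgebra of $R_+$ generated by $W$, and so
$$\ell<(g+2)m^4\leqslant(q+3)\,t\,m^4.$$
It remains to check that $q+3\leqslant12\log_2m$. If this fails, then $q\geqslant10$ and $m^4<2^{(q+3)/3}$. Together with~\eqref{eqq}, this gives $2^{2q/3-2}<q+3$, which is false for $q\geqslant10$.

\textit{Case 2.} Let $\F$ be finite. We take $W$ as in Claim~\ref{cldescent} and lift a basis of $W$ to a set $T\subset L_1$. Some product of $\ell$ elements of $T$ lies outside $L_{\ell-1}$, and hence outside $\F T^{\leqslant(\ell-1)}$. By Claim~\ref{clshir},
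$$\ell\leqslant\ell(T)\leqslant K(q+1)^2t.$$
A comparison with~\eqref{eqq} shows that $q=O(\log K)$, so $\ell=O(K\log^2K)\,t$.
\end{proof}

\section{The proof of Theorem~\ref{thrlow}}

We build a long algebra by writing many copies of a short one in a row. This multiplies the length and the degree by the same factor, and the dimension grows only linearly with the number of copies.

Let $X$ be a finite alphabet. A \textit{block of length} $h\geqslant1$ is a non-zero linear form $\Phi$ on the free algebra $\F\langle X\rangle$ that vanishes on all words of length different from $h$. We say that $\Phi$ has \textit{index at most} $r$ if $\Phi(ua^rv)=0$ for every word $u$, every non-empty word $v$, and every polynomial $a$ with zero constant term. The \textit{size} of $\Phi$ is the dimension of the space spanned by the forms $\Phi_u\colon w\mapsto\Phi(uw)$, where $u$ runs over the words of length less than $h$.

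\begin{claim}\label{clrow}
Assume there is a block of length $h$, index at most $r$ and size at most $e$. Then, for every $k\geqslant1$, there is an algebra of length at least $kh$, degree at most $kr+1$ and dimension at most $(k+1)e^2$.
\end{claim}

\begin{proof}
We define a linear form $\Psi$ by $\Psi(w_1\ldots w_k)=\Phi(w_1)\ldots\Phi(w_k)$ for words $w_1,\ldots,w_k$ of length $h$, and by zero on the words of length different from $kh$. Let $I$ consist of all polynomials $b$ such that $\Psi(ubv)=0$ for all words $u,v$. This is a homogeneous ideal, and the highest non-zero component of $\A=\F\langle X\rangle/I$ has degree $kh$. So the image of $X$ is a generating set of length $kh$.

To bound the dimension, let $V_j$ be spanned by the forms $\Phi_u$ with $u$ of length $j$, and let $V=V_0\oplus\ldots\oplus V_{h-1}$; note that $V_0=\F\Phi$. We make a letter $x$ act on the right on $V\otimes\F[z]/(z^{k+1})$, linearly over $\F[z]$, by sending $\psi\in V_j$ to the form $w\mapsto\psi(xw)$ if $j<h-1$, and to $\psi(x)\,z\,\Phi$ if $j=h-1$. For every word $w$, the coefficient of $z^k\Phi$ in $\Phi\cdot w$ equals $\Psi(w)$. Hence the kernel of this representation is contained in $I$, and $\dim\A\leqslant(k+1)e^2$.

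To bound the degree, it is enough to show that $\Psi(ua^Nv)=0$ for $N=kr+1$, all words $u,v$, and every $a$ with zero constant term. Let $a_j$ be the homogeneous component of $a$ of degree $j$, and write $|u|$ for the length of $u$. Then
\begin{equation}\label{eqcuts}
\Psi(ua^Nv)=\sum\Psi\left(u\,a_{c_1-c_0}\,a_{c_2-c_1}\ldots a_{c_N-c_{N-1}}\,v\right),
\end{equation}
where the sum is over the integer sequences $|u|=c_0<c_1<\ldots<c_N=kh-|v|$. The $kr+1$ points $c_0,\ldots,c_{N-1}$ are distributed among the $k$ intervals $[jh,jh+h)$ with $0\leqslant j<k$. So there is an $i$ for which $c_i$ and $c_{i+r}$ lie in the same interval, and we take the smallest one. Moving the points $c_{i+1},\ldots,c_{i+r-1}$ between $c_i$ and $c_{i+r}$ takes no point out of its interval, and hence it does not change $i$. So the terms of~\eqref{eqcuts} split into groups, in each of which these $r-1$ points take all possible positions and the other points are fixed.

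The sum over a group is $\Psi(b\,\alpha\,b')$, where $b$ and $b'$ are homogeneous, $b$ has degree $c_i$, and $\alpha$ is the homogeneous component of $a^r$ of degree $c_{i+r}-c_i$. We expand $b$ and $b'$ into words. Each resulting term has a factor $\Phi(u'\alpha v')=\Phi(u'a^rv')$, where $u',v'$ are words and $v'$ is non-empty. This factor is zero.
\end{proof}

The next block is a form of E.~Kuzmin's lower bound~\cite{Kuz} for the nilpotency index of nil algebras; see~\cite{Dom} for a treatment of that bound in positive characteristic. We include a proof because we also need to know the size.

\begin{claim}\label{clkuz}
Over every field and for every $r\geqslant1$, there is a block of length $r(r+1)/2$, index at most $r$ and size at most $r2^r$.
\end{claim}

\begin{proof}
Let $\varepsilon$ be the linear form on $\F[t_1,\ldots,t_r]$ that sends $t_1^{i_1}\ldots t_r^{i_r}$ to the sign of $(i_1,\ldots,i_r)$ as a rearrangement of $(r-1,\ldots,1,0)$ if it is one, and to zero otherwise. Over the integers, $\varepsilon(f)$ is the constant term of the polynomial
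$$\frac{\sum_\sigma\operatorname{sgn}(\sigma)\,f(t_{\sigma(1)},\ldots,t_{\sigma(r)})}{\prod_{i<j}(t_i-t_j)}.$$
So $\varepsilon$ vanishes on the ideal $J$ generated by the elementary symmetric polynomials of positive degree, and this remains true over $\F$.

We take $X=\{x,y\}$ and evaluate polynomials at the $r\times r$ matrices
$$x=\operatorname{diag}(t_1,\ldots,t_r),\qquad y=E_{12}+E_{23}+\ldots+E_{r-1,r}.$$
We let $\Phi(wy)$ be the value of $\varepsilon$ at the $(1,r)$ entry of $w$, and we let $\Phi$ vanish on the words that do not end with $y$. Explicitly,
$$\Phi(x^{i_1}y\,x^{i_2}y\ldots x^{i_r}y)=\varepsilon(t_1^{i_1}\ldots t_r^{i_r}),$$
and $\Phi$ is zero on all other words. So $\Phi$ is a block of length $r(r+1)/2$.

A polynomial $a$ with zero constant term evaluates to an upper triangular matrix with diagonal $f(t_1),\ldots,f(t_r)$, where $f(0)=0$. The non-leading coefficients of its characteristic polynomial are symmetric and have no constant term, so they lie in $J$. By the Cayley--Hamilton theorem, all entries of $a^r$ lie in $J$, and thus the index of $\Phi$ is at most $r$.

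Finally, $\Phi_u$ is zero unless $u=x^{i_1}y\ldots x^{i_j}y\,x^i$, where all exponents are less than $r$ and $i_1,\ldots,i_j$ are distinct. In this case, $\Phi_u$ is determined up to sign by the set $\{i_1,\ldots,i_j\}$ and the number $i$, which leaves at most $r2^r$ possibilities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrlow}]
Let $1\leqslant r<m$ and $k=\lfloor(m-1)/r\rfloor$, so that $kr+1\leqslant m$ and $m\leqslant(k+1)r\leqslant2kr<2m$. Claims~\ref{clrow} and~\ref{clkuz} give
\begin{equation}\label{eqlow}
\Lambda\left(m,\,2mr4^r\right)\geqslant\frac{kr(r+1)}2\geqslant\max\left\{\frac m2,\,m-r\right\}\cdot\frac{r+1}2.
\end{equation}
For (a), we take $r=\min\{m-1,\lfloor\frac13\log_2(d/m)\rfloor\}$ and note that $2mr4^r\leqslant m8^r\leqslant d$. For (c), we put $m=n$ in~\eqref{eqlow} and take the largest $r$ with $2r4^r\leqslant n$, which is $(1/2-o(1))\log_2n$.

For (b), let $\Phi(w)$ be the coefficient of $x_1\ldots x_h$ in the image of $w$ in the algebra $\B_h$ of~\eqref{eqB}. This is a block of length $h$, index at most $p$ and size at most $2^h$. We apply Claim~\ref{clrow} with
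$$h=\left\lfloor\tfrac12\log_2(d/m)\right\rfloor\geqslant\tfrac14\log_2(d/m),\qquad k=\left\lfloor\frac{m-1}p\right\rfloor\geqslant\frac m{2p},$$
and we get an algebra of degree at most $m$, dimension at most $m4^h\leqslant d$ and length at least $kh$.
\end{proof}

We expect Theorem~\ref{thrlow} to be closer to the truth than Theorem~\ref{thrmain}.

\begin{conj}\label{conjlog}
Every algebra of dimension $d\geqslant2$ and degree $m$ has length $O(m\log d)$.
\end{conj}

Over infinite fields, this would follow from the conjecture of A.~Bogdanov and H.~Wee~\cite{BW} that a non-zero polynomial identity of $N\times N$ matrices needs an algebraic branching program with $2^{\Omega(N)}$ nodes. The link is the following observation.

\begin{claim}\label{clid}
Let $\F$ be infinite, let $\A$ have degree at most $m$, and let $S=\{s_1,\ldots,s_g\}$ generate $\A$. If $k\geqslant Nm$ and a linear form $\varphi$ on $\A$ vanishes on $L_{k-1}$, then
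$$f=\sum\varphi(s_{i_1}\ldots s_{i_k})\,x_{i_1}\ldots x_{i_k}$$
is a polynomial identity of $\Mat_N(\F)$.
\end{claim}

\begin{proof}
Let $\xi_1,\ldots,\xi_g\in\Mat_N(\F)$, let $\bar s_i$ be the image of $s_i$ in $R_1$, and put $Y=\sum_i\xi_i\otimes\bar s_i$ and $D=\operatorname{diag}(t_1,\ldots,t_N)$. An entry of the finite sum $\sum_{j\geqslant0}D(YD)^j$ is a sum over walks on $\{1,\ldots,N\}$, in which every visit to $v$ contributes a factor $t_v$. The walks with exactly $e\geqslant1$ visits to $v$ contribute $t_v^e\,b\,a^{e-1}b'$. Here $a$ is the sum over the first returns to $v$, the factors $b,b'$ account for the parts before the first and after the last visit, and none of $a,b,b'$ involves $t_v$. The coefficients of $a$ lie in $R_+$ and $\F$ is infinite, so $a^m=0$ by Lemma~\ref{lemnil}. Hence our sum has degree at most $m$ in every $t_v$, and its total degree is at most $Nm$. Its homogeneous component of degree $k+1$ is $D(YD)^k$, so $Y^k=0$. Applying $\varphi$ to the entries of $Y^k$ gives $f(\xi_1,\ldots,\xi_g)=0$.
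\end{proof}

For $k=\ell(S)$, one can choose $\varphi$ so that $f\neq0$, and bases of $R_0,\ldots,R_k$ serve as the layers of a branching program for $f$ with at most $d$ nodes. The Bogdanov--Wee conjecture would thus give $\ell(S)<Nm$ with $N=O(\log d)$. The case $N=2$ of Claim~\ref{clid} also bears on Paz's problem: a generating set of $\Mat_n(\F)$ over an infinite field can have length $2n$ or more only if all the polynomials $f$ of top degree are identities of $2\times2$ matrices.

\end{document}
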